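# What Memory Buys in l-BFGS: Explicit Global Rates and Matching Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The limited-memory BFGS method (l-BFGS) is a default solver for smooth minimization, yet its classical guarantees are weaker than those of gradient descent and deteriorate as the memory $N$ grows. This paper determines how its worst-case linear rate depends on $N$, for strongly convex functions with Lipschitz Hessian and an asymptotically exact line search.

From any starting point, after an explicit polynomial burn-in, the unmodified method reaches accuracy $\epsilon$ in $O(\kappa_N\log(1/\epsilon))$ iterations. Here $\kappa_N$ is the *mean* of the $N+1$ largest eigenvalues of the Hessian at the solution, divided by the smallest one. Memory therefore gives a speedup of up to $N+1$ over steepest descent. This rate is tight up to an absolute constant for every prescribed bound on the leading eigenvalues.

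Superlinear convergence holds on all such functions in dimension $d$ if and only if $N\ge d-1$. When only the condition number is prescribed, the worst-case speedup over steepest descent tends to exactly $\pi/(\pi-2)\approx2.75$ as the memory and the condition number grow.

## 1 Introduction

Let $x^\star$ minimize $f:\mathbb R^d\to\mathbb R$, and write $f^\star=f(x^\star)$. Norms are Euclidean or spectral. Two assumptions hold throughout.

**Assumption 1.** For all $y,z$, $\ \|\nabla^2f(y)-\nabla^2f(z)\|\le L\|y-z\|$.

**Assumption 2.** For all $x$, $\ \mu I\preceq\nabla^2f(x)\preceq\mathcal LI$, with $\mu>0$. Put $\kappa=\mathcal L/\mu$.

The l-BFGS method [1, 2] builds its search direction from the last $N$ steps and gradient differences. Scieur [3] pointed out the gap between its performance and its theory, and asked for explicit global rates for quasi-Newton methods. He obtained such rates for a new, cubically regularized scheme. For l-BFGS itself, a basic question remains.

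> *Does memory provably make l-BFGS faster, and by how much?*

Let $A=\nabla^2f(x^\star)$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. For $1\le N\le d-1$, the answer is governed by $\kappa_N$, where
$$
n=N+1,\qquad \kappa_N=\frac{\lambda_1+\dots+\lambda_n}{n\,\lambda_d},\qquad \kappa_\star=\frac{\lambda_1}{\lambda_d}.
$$

### 1.1 Contributions

**A rate that improves with memory.** After an explicit burn-in, the objective gap decays like $(1-3/(\kappa_N+3))^t$. The asymptotic factor is at most $1-4/(\kappa_N+3)$ (Theorem 1).

**Matching lower bounds.** The dependence on $\kappa_N$ cannot be improved, and neither can the constant $4$ (Theorem 3). The examples are smooth strongly convex functions on which l-BFGS starts with an empty memory.

**A threshold for superlinear convergence.** Memory $N\ge d-1$ gives $d$-step quadratic convergence (Theorem 2). With less memory, convergence can be linear even when $A$ is a rank-one perturbation of the identity.

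**The limit of what memory can do.** On general spectra, no fixed memory yields the accelerated dependence $\sqrt{\kappa_\star}$. Theorem 4 gives the exact limiting constant.

### 1.2 Limitations in Current Analyses

The argument of Liu and Nocedal [2] bounds the condition number of the l-BFGS matrix, and this bound grows exponentially with $N$. The explicit rates for BFGS in [4, 5] rely on full memory. The limited-memory guarantees in [3, 6] concern different algorithms. To my knowledge, no earlier bound shows classical l-BFGS gaining a factor over gradient descent that grows with $N$ on general nonquadratic functions. Appendix A discusses the closest work.

## 2 Rethinking the Analysis of l-BFGS

Write $g_t=\nabla f(x_t)$, $s_t=x_{t+1}-x_t$, $y_t=g_{t+1}-g_t$, and
$$
\hat s_t=\frac{s_t}{\sqrt{y_t^Ts_t}},\qquad \hat y_t=\frac{y_t}{\sqrt{y_t^Ts_t}},\qquad V_t=I-\hat s_t\hat y_t^T .
$$

**Algorithm 1 (l-BFGS).** For $t=0,1,\dots$, while $g_t\ne0$:

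1. Set $H\leftarrow\gamma_tI$.
2. For $j=\max\{0,t-N\},\dots,t-1$, set $H\leftarrow V_jHV_j^T+\hat s_j\hat s_j^T$. Call the result $H_t$.
3. Set $x_{t+1}=x_t-\alpha_tH_tg_t$, with $\alpha_t>0$.

**Requirement 1.** The scaling satisfies $1/\mathcal L\le\gamma_t\le1/\mu$.

This covers the standard rule $\gamma_t=y_{t-1}^Ts_{t-1}/\|y_{t-1}\|^2$.

**Requirement 2.** For some constants $c\in(0,1)$ and $\vartheta\ge0$,
$$
f(x_{t+1})\le f(x_t)+c\,g_t^Ts_t,\qquad |g_{t+1}^Ts_t|\le\min\{\tfrac12,\vartheta\|g_t\|\}\,|g_t^Ts_t| .
$$

These are the strong Wolfe conditions with a vanishing tolerance. Exact line search satisfies them with $\vartheta=0$ and $c=1/(2\sqrt\kappa)$, because its decrease is at least $\frac12\max\{\mu\|s_t\|^2,\|y_t\|^2/\mathcal L\}\ge y_t^Ts_t/(2\sqrt\kappa)$.

The analysis uses
$$
e_t=2(f(x_t)-f^\star),\qquad u_t=A^{1/2}(x_t-x^\star),\qquad \Delta_t=u_t-u_{t+1},\qquad M=\frac{L+\vartheta\mu^2}{\mu^{3/2}} .
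$$
If the algorithm stops, all later $e_t$ are set to zero. The letter $K$ denotes quantities of the form $(2\kappa)^{Cn^2}$ with $C$ an absolute constant, and $O_*(X)$ is a quantity bounded in absolute value by $KX$. Proofs not given in this section are in Appendix B.

### 2.1 First Ingredient: A Determinant Identity

The two-loop recursion defines two triangular matrices with unit diagonals. Column $t$ of their product is of size $\sqrt{\alpha_t}$, and the product has determinant one. The step sizes therefore cannot all be small, which controls the burn-in.

**Proposition 1.** For all $t$, $\ e_t\le e_0\exp\!\big(-c\,t/(15n^2\kappa^2)\big)$.

### 2.2 Second Ingredient: The Memory Repairs Itself

Suppose first that, from some iteration on, $f$ is quadratic and the line search is exact. The pairs stored earlier may be arbitrary.

Assume that the last $j\le N$ steps are mutually conjugate and orthogonal to $g_t$. Then $H_ty_i=s_i$ for these steps, whatever the older pairs are. Hence $y_i^Ts_t=-\alpha_ts_i^Tg_t=0$. The last $j+1$ steps are thus conjugate and orthogonal to $g_{t+1}$.

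After $N$ steps, the whole memory has this property. The next $\Delta_t$ is then parallel to the projection of $Au_t$ orthogonal to $\Delta_{t-N},\dots,\Delta_{t-1}$. In particular, $Au_t$ lies in the span of $\Delta_{t-N},\dots,\Delta_t$, so $u_{t+1}^TAu_t=0$.

These relations survive on nonquadratic functions, with errors of higher order.

**Proposition 2.** Normalize $\mu=1$. For $t\le j<i\le t+n$ and $k=t+N$,
$$
u_i^T\Delta_j=O_*(Me_t\sqrt{e_j}),\qquad u_{k+1}^TAu_k=O_*(Me_t\sqrt{e_k}).
$$

### 2.3 Third Ingredient: A Curvature Budget

Put $B=A-\lambda_dI\succeq0$ and $\ell_i=\Delta_i^TA\Delta_i/\|\Delta_i\|^2$. Since $(u_i+u_{i+1})^TB(u_i+u_{i+1})\ge0$,
$$
(\ell_i-\lambda_d)\|\Delta_i\|^2\ \ge\ -4u_i^TBu_{i+1}=4\lambda_du_i^Tu_{i+1}-4u_i^TAu_{i+1}. \tag{1}
$$
The last term nearly vanishes. A step can therefore be slow only if its curvature $\ell_i$ is large. But $n$ consecutive increments are nearly orthogonal, so their curvatures sum to at most about $\lambda_1+\dots+\lambda_n$.

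**Proposition 3.** If $N\le d-1$, $t\ge N$ and $e_{t+n}>0$, then
$$
\Big(\frac{e_{t+n}}{e_t}\Big)^{1/n}\le\frac{\kappa_N-1}{\kappa_N+3}+K\,\frac{Me_{t-N}}{\sqrt{e_{t+n}}}.
$$

### 2.4 Fourth Ingredient: Rotating Trajectories

The lower bounds live in dimension $d=N+2$. Call an orthonormal tuple $\xi=(p_1,\dots,p_N,u)$ a *conjugate state*. It represents the iterate $A^{-1/2}u$ on the quadratic $\frac12x^TAx$, with stored pairs $(A^{-1/2}p_i,A^{1/2}p_i)$. By Section 2.2, an exact step that does not reach the origin gives, after normalization, another conjugate state $\Phi(\xi)$.

For $\rho\in(0,1)$, consider the Poisson kernel $P(z)=(1-\rho^2)/|1-\rho z|^2$ on the unit circle, and the equation
$$
z^n(z-\rho)=(-1)^{n+1}(1-\rho z). \tag{2}
$$

**Proposition 4.** Equation (2) has $n+1$ distinct roots $z_j$, all on the unit circle. Put $w_j=P(z_j)/(n+P(z_j))$. Let $\lambda>0$, and let the numbers $\beta_j\ge0$ agree on complex conjugate roots and satisfy
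$$
-\sum_j\beta_jw_j\operatorname{Re}z_j=\lambda\rho. \tag{3}
$$
If $A$ has eigenvalues $\lambda+\beta_j$, then some conjugate state generates a trajectory with $\|u_t\|=\rho^t$ for all $t$.

On a quadratic, l-BFGS with an empty initial memory is the conjugate gradient method, so it never enters such a trajectory. A nonquadratic initial phase can steer it there exactly.

**Proposition 5.** Let $N\ge2$ and $d=N+2$. Use exact line search and either constant or standard scaling. Fix $A\succ0$ and a conjugate state whose trajectory never terminates.

There are a point $x_0$ and a $C^\infty$ function $f$, satisfying Assumptions 1 and 2 and equal to $\frac12x^TAx$ near the origin, such that Algorithm 1 eventually follows a positive multiple of a tail of this trajectory.

## 3 Convergence Rates for l-BFGS

### 3.1 Rates of Convergence

The next two theorems assume Requirements 1 and 2, and hold for every $x_0$.

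**Theorem 1.** Let $1\le N\le d-1$. For all $t\ge t_0$,
$$
f(x_t)-f^\star\le\Big(1-\frac3{\kappa_N+3}\Big)^{t-t_0}\big(f(x_0)-f^\star\big),
$$
where
$$
t_0=O\!\Big(\frac{n^2\kappa^2}{c}\big[n^2\log(2\kappa)+\log(1+M^2e_0)\big]\Big).
$$
Moreover, the asymptotic factor $r=\limsup_te_t^{1/t}$ satisfies $r\le1-4/(\kappa_N+3)$.

**Theorem 2.** If $N\ge d-1$, then $e_{t+d}\le KM^2e_t^2$ for all $t$.

### 3.2 Lower Bounds

**Theorem 3.** Let $2\le N\le d-2$. Use exact line search and either constant or standard scaling. In each case below there are a point $x_0$, a $C^\infty$ function satisfying Assumptions 1 and 2, and $r>0$, such that $e_t$ is a positive constant times $r^t$ for all large $t$.

**(a)** Let $\nu_1\ge\dots\ge\nu_n\ge\lambda>0$, with $\bar\kappa=\sum_j\nu_j/(n\lambda)>108$. One can have $\lambda_d=\lambda$, $\lambda_j\le\nu_j$ for $j\le n$, and
$$
r\ge1-\frac{107}{\bar\kappa-1}.
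$$

**(b)** Let $\lambda_1>\lambda_2=\dots=\lambda_d>0$ be prescribed. One can have $r=\rho^2$, where $\rho\in(0,1)$ solves
$$
\kappa_N-1=\frac{\rho(1+\rho)}{1-\rho}+\frac\rho n .
$$
In particular, $r=1-(4+o(1))/\kappa_N$ as $\kappa_N\to\infty$, uniformly in $N$.

For $N=1$, linear convergence in dimension three is classical [7, 8]. Together with Theorems 2 and 3(b), this shows that R-superlinear convergence is guaranteed exactly when $N\ge d-1$.

For the same line search and scaling, let $r(N,\bar\kappa)$ be the supremum of $r$ over all dimensions, starting points and functions with $\kappa_\star\le\bar\kappa$.

**Theorem 4.** As $N\to\infty$ and $\bar\kappa\to\infty$, at any relative speed,
$$
\bar\kappa\,\big(1-r(N,\bar\kappa)\big)\longrightarrow\frac{4\pi}{\pi-2}.
$$

### 3.3 Interpretation and Comparison With First-Order Methods

The table gives the worst-case asymptotic number of iterations needed to divide the gap by $\mathrm e$, for ill-conditioned problems.

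| Method and spectrum | Iterations |
|---|---|
| Steepest descent | $\sim\kappa_\star/4$ |
| l-BFGS, prescribed bounds on the leading eigenvalues | $\Theta(\kappa_N)$ |
| l-BFGS, one large eigenvalue, $\kappa_\star\gg N$ | $\sim\kappa_\star/(4(N+1))$ |
| l-BFGS, only $\kappa_\star$ prescribed, $N$ large | $\sim\frac{\pi-2}{\pi}\,\kappa_\star/4$ |

Memory *averages* large eigenvalues and, in the worst case, does not remove them. In particular,
$$
\kappa_N\le1+\frac{\operatorname{tr}(A-\lambda_dI)}{(N+1)\lambda_d}.
$$
When this trace is comparable to $\lambda_1$, as for a ridge-regularized model with rapidly decaying spectrum, the speedup is linear in $N$ up to $N\approx\kappa_\star$. A memory of order $\sqrt{\kappa_\star}$ then gives the accelerated rate.

## 4 Conclusion and Future Work

The worst-case linear rate of l-BFGS is governed by the mean of the $N+1$ leading Hessian eigenvalues. The upper bound comes from the orthogonality of consecutive steps, and the lower bounds come from quadrature on the unit circle. The slow trajectories are specially constructed, so typical rates may be better. Determining them, and finding the corresponding law for Anderson acceleration, are left open.

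**Main limitation.** The upper bounds require a line search tolerance that vanishes with the gradient. They do not cover a fixed Wolfe tolerance. The burn-in is not claimed to be tight, and the lower bounds control the Hessian at the solution but not the global constants of $f$.

## References

1. J. Nocedal. Updating quasi-Newton matrices with limited storage. *Math. Comp.*, 1980.
2. D. C. Liu, J. Nocedal. On the limited memory BFGS method for large scale optimization. *Math. Program.*, 1989.
3. D. Scieur. Adaptive quasi-Newton and Anderson acceleration framework with explicit global (accelerated) convergence rates. arXiv:2305.19179.
4. A. Rodomanov, Y. Nesterov. New results on superlinear convergence of classical quasi-Newton methods. *J. Optim. Theory Appl.*, 2021.
5. Q. Jin, R. Jiang, A. Mokhtari. Non-asymptotic global convergence rates of BFGS with exact line search. arXiv:2404.01267.
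6. Z. Gao, A. Mokhtari, A. Koppel. Limited-memory greedy quasi-Newton method with non-asymptotic superlinear convergence rate. arXiv:2306.15444.
7. H. Crowder, P. Wolfe. Linear convergence of the conjugate gradient method. *IBM J. Res. Dev.*, 1972.
8. M. J. D. Powell. Some convergence properties of the conjugate gradient method. *Math. Program.*, 1976.
9. A. Cohen. Rate of convergence of several conjugate gradient algorithms. *SIAM J. Numer. Anal.*, 1972.
10. T. Kolda, D. O'Leary, L. Nazareth. BFGS with update skipping and varying memory. *SIAM J. Optim.*, 1998.
11. Y. Notay. Flexible conjugate gradients. *SIAM J. Sci. Comput.*, 2000.
12. A. Knyazev, I. Lashuk. Steepest descent and conjugate gradient methods with variable preconditioning. *SIAM J. Matrix Anal. Appl.*, 2007.
13. W. Jones, O. Njåstad, W. Thron. Moment theory, orthogonal polynomials, quadrature, and continued fractions associated with the unit circle. *Bull. London Math. Soc.*, 1989.
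14. A. Mokhtari, F. Patitucci. Improved gradient complexity for quasi-Newton proximal extragradient methods via certified curvature reuse. arXiv:2610.40608.
15. R. Diao. Counterexamples for BFGS-type methods under arbitrary strong Wolfe constants. arXiv:2609.09686.
16. A. Asl, M. L. Overton. Analysis of limited-memory BFGS on a class of nonsmooth convex functions. arXiv:1810.00292.

# Supplementary Materials

## A Related Work

**Conjugate gradients.** Crowder and Wolfe [7] and Powell [8] showed that conjugate gradients without restart can converge only linearly. With exact line search, this is the case $N=1$. The idea of a rotating, self-similar trajectory comes from their work, and Proposition 4 extends it to every memory. The nodes and weights used there form a Szegő quadrature rule [13]. Theorem 2 is an analogue, without restarts, of Cohen's theorem [9].

**Conjugacy in limited-memory methods.** The hereditary secant property in Section 2.2 is classical [1, 10]. On conjugate states, l-BFGS is the truncated conjugate gradient recurrence studied in [11]. Knyazev and Lashuk [12] slow that recurrence to the speed of steepest descent by changing the preconditioner adversarially at every step. In the present examples, the adversary acts only during finitely many initial steps.

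**Other quasi-Newton results.** The global rates in [14] use an explicitly stored Hessian model. The failures of l-BFGS in [15, 16] require nonconvexity or nonsmoothness.

## B Missing Proofs

### B.1 Technical Result: Global Decrease

**Proof of Proposition 1.** Fix an iteration $k$. In the two-loop recursion, start with $q=g_k$. For the stored indices $j$ in decreasing order, set $a_j=\hat s_j^Tq$ and $q\leftarrow V_j^Tq$. With the final $q$, define in increasing order
$$
b_j=a_j-\hat y_j^T\Big(\gamma_kq+\sum_{i<j}b_i\hat s_i\Big),
$$
where sums run over stored indices. Unrolling the update and using $\hat y_j^T\hat s_j=1$ gives
$$
H_kg_k=\gamma_kq+\sum_jb_j\hat s_j,\qquad
\hat y_j^T\sum_{i\le j}b_i\hat s_i=a_j-\gamma_k\hat y_j^Tq, \tag{4}
$$
and
$$
G_k:=g_k^TH_kg_k=\gamma_k\|q\|^2+\sum_ja_j^2 .
$$
Write $\hat s_k=-\sigma_kH_kg_k$. Requirement 2 gives $y_k^Ts_k\ge\alpha_kG_k/2$, so $\sigma_k^2\le2\alpha_k/G_k$.

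Define two matrices indexed by $0,\dots,t-1$.

- The lower triangular matrix $R$ has entries $R_{ji}=\hat y_j^T\hat s_i$ for $i\le j$.
- Column $k$ of the upper triangular matrix $U$ has $U_{kk}=1$, has $U_{jk}=\sigma_kb_j$ for the indices $j$ stored at iteration $k$, and vanishes elsewhere.

Both have unit diagonals, so $\det(RU)=1$. By (4),
$$
(RU)_{jk}=\begin{cases}0&j<k-N,\\ \sigma_k(a_j-\gamma_k\hat y_j^Tq)&k-N\le j<k,\\ -\sigma_k\gamma_k\hat y_j^Tq&j\ge k.\end{cases}
$$
Since $\|\hat y_j\|^2\le\mathcal L$, Cauchy–Schwarz gives $(RU)_{jk}^2\le\sigma_k^2(1+\kappa)G_k\le4\kappa\alpha_k$.

Multiply entry $(j,k)$ by $(1-1/n)^{j-k}$. This is a similarity, so the determinant is unchanged. Column $k$ now has squared norm at most $4\mathrm e^2n\kappa\alpha_k\le30n\kappa\alpha_k$. Hadamard's inequality and the AM–GM inequality yield
$$
\sum_{k<t}\alpha_k\ge\frac t{30n\kappa}.
$$

Each update increases $H^{-1}$ by at most $\hat y_j\hat y_j^T$, so $H_k^{-1}\preceq n\mathcal LI$. With $\|g_k\|^2\ge\mu e_k$, this gives
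$$
e_k-e_{k+1}\ge2c\alpha_kG_k\ge\frac{2c\alpha_k}{n\kappa}e_k .
$$
Multiplying the resulting contraction factors proves the claim. ∎

### B.2 Technical Results: Approximate Conjugacy

Rescaling $f$ and $\gamma_t$ leaves the iterates and $M^2e_t$ unchanged, so assume $\mu=1$. Write $X\lesssim Y$ when $X\le(2\kappa)^{Cn}Y$ for an absolute constant $C$.

The following bounds are used repeatedly. First,
$$
\kappa^{-1/2}\le\|\hat s_j\|\le1,\qquad\|\hat y_j\|\le\sqrt\kappa,\qquad\|V_j\|\le\|\hat s_j\|\|\hat y_j\|\le\sqrt\kappa .
$$
Hence $(n\kappa)^{-1}I\preceq H_k\preceq n\kappa^NI$.

Second, $\frac12|g_k^Ts_k|\le y_k^Ts_k\le\frac32|g_k^Ts_k|$. It follows that $1\lesssim\alpha_k\lesssim1$. It also follows that $\|s_k\|$, $\|\Delta_k\|$, $\|g_k\|$ and $\|u_k\|$ are comparable to $\sqrt{e_k}$ in the sense of $\lesssim$.

Finally, $e_k$ is nonincreasing, and Assumption 1 gives
$$
\|\hat y_k-A\hat s_k\|\lesssim M\sqrt{e_k},\qquad
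\|g_k-A^{1/2}u_k\|\lesssim Me_k,\qquad
\big|\|u_k\|^2-e_k\big|\lesssim Me_k^{3/2}. \tag{5}
$$

**Proof of Proposition 2.** For $k\ge t$, define
$$
E_k=Me_t+\max_{t\le j<i\le k}|g_i^T\hat s_j|,
$$
with an empty maximum equal to zero. The first goal is to show $E_{k+1}\lesssim E_k$ for $t\le k\le t+N$.

Let $t\le j<i<k$. Since $|y_i^T\hat s_j|\le2E_k$, the symmetry of $A$ and (5) give
$$
|\hat y_i^T\hat s_j|+|\hat s_i^T\hat y_j|\lesssim E_k/\sqrt{e_k}. \tag{6}
$$
All pairs $t,\dots,k-1$ are stored at iteration $k$. Let $H^{(i)}$ be the matrix obtained after processing pair $i$ in the construction of $H_k$. Fix $j\in[t,k)$ and put $v_i=H^{(i)}\hat y_j-\hat s_j$. Then $v_j=0$, and
$$
v_i=V_iv_{i-1}-(\hat y_i^T\hat s_j)\hat s_i+(\hat s_i^T\hat y_j)\big(\hat s_i-V_iH^{(i-1)}\hat y_i\big).
$$
Any product of at most $N$ matrices $V_i$ has norm at most $\kappa^{N/2}$. By (6), $\|v_{k-1}\|\lesssim E_k/\sqrt{e_k}$. Therefore
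$$
|s_k^T\hat y_j|=\alpha_k|g_k^T(\hat s_j+v_{k-1})|\lesssim E_k .
$$
Using (5) again gives $|y_k^T\hat s_j|\lesssim E_k$, and hence $|g_{k+1}^T\hat s_j|\lesssim E_k$. For $j=k$, Requirement 2 gives $|g_{k+1}^T\hat s_k|\le\vartheta\|g_k\|^2\lesssim Me_t$.

This proves $E_{k+1}\lesssim E_k$. Applying it $n$ times gives $E_{t+n}=O_*(Me_t)$. With (5), this is the first assertion.

Now let $k=t+N$. The first loop of the recursion gives $|a_j|\lesssim E_k$ for every stored $j$, so $\|q-g_k\|\lesssim E_k$. The second loop gives $|b_j|\lesssim\sqrt{e_k}$. By (4),
$$
\gamma_kq=-s_k/\alpha_k-\sum_jb_j\hat s_j .
$$
Taking the inner product with $g_{k+1}$ yields $|g_{k+1}^Tg_k|\lesssim E_{k+1}\sqrt{e_k}$. With (5), this is the second assertion. ∎

**Proof of Proposition 3.** Put $\omega=Me_{t-N}/\sqrt{e_{t+n}}$. For $t\le i<t+n$, apply Proposition 2 with starting indices $t$ and $i-N$. Together with (5), it gives
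$$
u_i^TAu_{i+1}=O_*(\omega e_i),\qquad u_i^Tu_{i+1}=e_{i+1}+O_*(\omega e_i),\qquad\|\Delta_i\|^2=e_i-e_{i+1}+O_*(\omega e_i).
$$
Substituting into (1),
$$
\frac{e_{i+1}}{e_i}\le\psi(\ell_i)+O_*(\omega),\qquad\psi(\ell)=\frac{\ell-\lambda_d}{\ell+3\lambda_d}.
$$

Let $D$ have columns $\Delta_i/\|\Delta_i\|$ for $t\le i<t+n$. By Proposition 2, the off-diagonal entries of $D^TD$ are $O_*(\omega)$. Since $D$ has rank at most $n$,
$$
\sum_i\ell_i=\operatorname{tr}(ADD^T)\le\|D\|^2(\lambda_1+\dots+\lambda_n)\le(1+O_*(\omega))\,n\lambda_d\kappa_N .
$$
The function $\psi$ is increasing, concave and $1$-Lipschitz on $[\lambda_d,\infty)$. The AM–GM and Jensen inequalities finish the proof. ∎

### B.3 Technical Results: Slow Trajectories

**Proof of Proposition 4.** The function $b(z)=z^n(z-\rho)/(1-\rho z)$ has modulus one on the unit circle. Its argument increases at rate $n+P(z)$ and winds $n+1$ times. Thus (2), which reads $b(z)=\varsigma$ with $\varsigma=(-1)^{n+1}$, has $n+1$ simple roots on the circle.

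For $0\le l\le n$, the rational function
$$
\frac{\varsigma(1-\rho^2)z^l}{(z-\rho)\,[z^n(z-\rho)-\varsigma(1-\rho z)]}
$$
is $O(z^{-2})$ at infinity. Its residue at $\rho$ is $-\rho^l$. Since $zb'/b=n+P$ on the circle, its residue at $z_j$ is $w_jz_j^l$. The residues sum to zero, so
$$
\sum_jw_jz_j^l=\rho^l,\qquad0\le l\le n. \tag{7}
$$

Let $Q$ be a real orthogonal block-diagonal matrix with eigenvalues $z_j$. Let $A$ equal $(\lambda+\beta_j)I$ on the corresponding block. Choose $u_0$ so that its squared norm on each block is the total weight of that block's roots. Set $u_t=\rho^tQ^tu_0$ for $t\in\mathbb Z$.

By (7), $u_i^Tu_j=\rho^{2\max\{i,j\}}$ whenever $|i-j|\le n$. Hence $\Delta_{t-N},\dots,\Delta_t,u_{t+1}$ form an orthogonal basis of $\mathbb R^{N+2}$. By (7) and (3),
$$
u_{t+1}^TAu_t=\rho^{2t+1}\Big(\lambda\rho+\sum_j\beta_jw_j\operatorname{Re}z_j\Big)=0 .
$$
The projection of $Au_t$ orthogonal to the last $N$ increments is therefore parallel to $\Delta_t$. It is nonzero because $u_t^TAu_t>0$. Exact minimization along it takes $u_t$ to $u_{t+1}$. ∎

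**Proof of Proposition 5.** Let $\xi_\star$ be the given state. Let $\Xi$ be a small closed coordinate ball around it in the manifold of conjugate states. The proof first reaches every $\xi\in\Xi$ approximately, and continuously in $\xi$. A fixed-point argument then removes the error.

*Step 1: ideal moves.* Given a memory with l-BFGS matrix $H$, an *ideal move* chooses $h>0$ and a vector $y\ne0$ orthogonal to the newest stored step, if there is one. It appends the pair $(hHy,y)$ and drops the oldest pair if the memory is full.

Call a full memory *biorthogonal* if $s_i^Ty_j=0$ for $i\ne j$. In that case
$$
H=\sum_i\hat s_i\hat s_i^T+\gamma WW^T,\qquad W=I-\sum_i\hat s_i\hat y_i^T .
$$
Let $(s_j,y_j)$ be the oldest pair. Since $N\ge2$ and $Hy_j=s_j$, an ideal move can replace it by $(hs_j,y_j)$. Cycles of $N$ moves can thus rescale any stored step while keeping the other pairs and their order.

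After such a rescaling, use $y=y_j+v$ in the next cycle, with $v$ orthogonal to all stored steps. Then $Hy=hs_j+\gamma Wv$. The scaling $\gamma$ does not depend on $h$, because pair $j$ is not the newest. Consequently the operation
$$
(s_j,y_j)\longmapsto(s_j+\tau Wv,\ y_j+v)
$$
is available for every $\tau>0$, and it preserves biorthogonality. It has two useful limits.

- Letting $\tau\to0$ approximates $(s_j,y_j)\mapsto(s_j,y_j+v)$.
- Let $v'$ be orthogonal to all the $y_i$, and take $\tau v$ to be the projection of $v'$ orthogonal to all the $s_i$. Then $\tau Wv=v'$. Letting $\tau\to\infty$ approximates $(s_j,y_j)\mapsto(s_j+v',y_j)$.

Both approximations are continuous in the data and converge locally uniformly. They can be applied to nearby biorthogonal memories by projecting $v$ orthogonally to the current steps, so they can be composed.

*Step 2: loading the memory.* Represent a biorthogonal memory by a matrix $S$ of determinant one, with $s_i$ and $y_i$ the $i$th columns of $S$ and $S^{-T}$ for $i\le N$. From an empty memory, choosing successive coordinate vectors for $y$ gives $S=I$.

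The two limit operations implement right multiplication of $S$ by any elementary matrix that links an index $j\le N$ to one of the two spare indices. Elementary matrices linking the spare indices do not alter the memory. Those linking two indices $j,j'\le N$ are commutators of the former.

The memories of the states $\xi\in\Xi$ have a continuous representation $S(\xi)$. Factor $S(\xi_\star)$ into elementary matrices, and apply Gaussian elimination to $S(\xi_\star)^{-1}S(\xi)$, which is near $I$. This expresses $S(\xi)$ as a fixed-length product of elementary matrices with continuous entries.

It follows that, for any tolerance, there is a sequence of ideal moves $(\bar s_k,\bar y_k,h_k)_{k<T}$, continuous in $\xi$, whose final memory is uniformly within that tolerance of the memory of $\xi$.

*Step 3: realizing the moves.* Let $\bar x$ be the iterate of $\xi$ and put $\bar y_T=-A\bar x$. For small $\eta>0$, set $g_0=-\bar y_0$ and
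$$
s_k=-h_kH_kg_k,\qquad g_{k+1}=-\eta^{k+1}\Big(I-\frac{s_ks_k^T}{\|s_k\|^2}\Big)\bar y_{k+1},\qquad y_k=g_{k+1}-g_k,
$$
where $H_k$ is built from the preceding pairs $(s_j,y_j)$. Put $x_T=A^{-1}g_T$ and $x_k=x_{k+1}-s_k$.

The l-BFGS matrix is unchanged when both vectors of a pair are multiplied by the same scalar. Induction therefore gives, uniformly on $\Xi$ as $\eta\to0$,
$$
\eta^{-k}(s_k,y_k,g_k,x_k)\to(\bar s_k,\bar y_k,-\bar y_k,-\bar s_k),\qquad k<T .
$$
Since $\bar y_k^T\bar s_k>0$, the matrices
$$
A_k=I-\frac{x_kx_k^T}{\|x_k\|^2}+\frac{g_kg_k^T}{g_k^Tx_k}\quad(k<T),\qquad A_T=A,
$$
lie in a fixed compact set of positive definite matrices. They satisfy $A_kx_k=g_k$.

The gaps between the numbers $\log\|x_k\|$ tend to infinity as $\eta\to0$. Choose a smooth matrix path $\mathcal A$ that equals $A_k$ near $\log\|x_k\|$ and interpolates between consecutive matrices by convex combinations. Make it equal to $A$ below $\log(2\sqrt{\kappa_\star}\|x_T\|)$ and to $A_0$ above $\log\|x_0\|$. Its first two derivatives can be made to tend uniformly to zero. Define
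$$
f(x)=\tfrac12x^T\mathcal A(\log\|x\|)\,x .
$$
Then $\nabla^2f(x)=\mathcal A(\log\|x\|)+o(1)$ uniformly. For small $\eta$, the function is $C^\infty$, satisfies both assumptions, and has $\nabla f(x_k)=g_k$.

Because $g_{k+1}^Ts_k=0$, the points $x_0,\dots,x_T$ are a run of Algorithm 1 with exact line search. The sublevel set of $x_T$ lies in the region where $f=\frac12x^TAx$.

*Step 4: hitting the trajectory exactly.* After $N$ further steps, the run is in a conjugate state $\Psi(\xi)$, by Section 2.2. The map $\Psi$ is continuous. By choosing first the tolerance and then $\eta$ small, it can be made arbitrarily close to $\Phi^N$, uniformly on $\Xi$.

The map $\Phi$ is locally injective. Indeed, suppose $\Phi(p_1,\dots,p_N,u)=(p_2,\dots,p_N,p',u')$. In dimension $N+2$, orthogonality determines $p_1$ up to sign. The conditions $u\in\operatorname{span}(p',u')$ and $u^TAu'=0$ determine $u$ up to sign. By invariance of domain, $\Phi^N$ is a homeomorphism near $\xi_\star$.

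In coordinates centered at $\xi_\star$, the map $\xi\mapsto\xi-\Phi^{-N}(\Psi(\xi))$ therefore sends $\Xi$ into itself. Brouwer's theorem gives a point $\xi$ with $\Psi(\xi)=\Phi^N(\xi_\star)$. The function and starting point built for this $\xi$ prove the claim. ∎

### B.4 Missing Proofs from Section 3

**Proof of Theorem 1.** Put $\varrho=(\kappa_N-1)/(\kappa_N+3)$, and fix $\eta>0$ with $\tau=\varrho+\eta<1$. Proposition 3 gives
$$
e_{t+n}\le\max\big\{\tau^ne_t,\ (KM/\eta)^2e_{t-N}^2\big\}.
$$
By Proposition 1, there is $t_1$ with $(KM/\eta)^2e_{t_1}\le\tau^{2n}$. The numbers $z_j=e_{t_1+jn}$ then satisfy $z_1\le z_0$ and
$$
z_{j+1}\le\max\{\tau^nz_j,\ \tau^{2n}z_{j-1}\}.
$$
By induction, $z_j\le\tau^{n(j-1)}z_0$. Monotonicity gives $e_t\le\tau^{t-t_1-2n}e_0$ for $t\ge t_1$.

Letting $\eta\to0$ proves $r\le\varrho$. For $\eta=1/(\kappa_N+3)$, one has $\tau\ge1/4$ and $1/\eta\le\kappa+3$. Proposition 1 then bounds $t_0=t_1+2n$ as stated. ∎

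**Proof of Theorem 2.** Assume $e_{t+d}>0$. Normalize the $d+1$ vectors $\Delta_t,\dots,\Delta_{t+d-1},u_{t+d}$. Since $d\le n$, Proposition 2 bounds their pairwise inner products by $KMe_t/\sqrt{e_{t+d}}$. Their Gram matrix is singular, so one of these inner products has absolute value at least $1/d$. Rearranging gives the claim. ∎

**Proof of Theorem 3.** Adding independent coordinates with curvature $\lambda_d$, initialized at zero, reduces the problem to $d=N+2$. By Propositions 4 and 5, it suffices to solve (3).

One root of (2) is $-1$. Label the roots around it as $-\mathrm e^{\mathrm i\varphi_j}$, with $\varphi_0=0$ and $\varphi_{-j}=-\varphi_j$. They depend continuously on $\rho$. The argument of $b$ increases at rate $n+P$, and $P\le1$ on the left half-circle. Hence, for $0\le j\le n/4$,
$$
\frac{2\pi j}{n+1}\le\varphi_j\le\frac{2\pi j}n,\qquad
\frac{P_j}{n+1}\le w_j\le\frac{P_j}n,\qquad
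P_j=\frac{1-\rho^2}{1+2\rho\cos\varphi_j+\rho^2}. \tag{8}
$$

For (b), take $\lambda=\lambda_d$, $\beta_0=\lambda_1-\lambda_d$, and all other $\beta_j$ zero. Then (3) reads $\beta_0w_0=\lambda\rho$. Since $P_0=(1-\rho)/(1+\rho)$, this is the stated equation.

For (a), put $\beta_{\pm j}=\nu_{2j+1}-\lambda$ for $0\le j\le n/6$, and let all other $\beta_j$ vanish. The ordered eigenvalues satisfy the prescribed bounds. With $m=2\lfloor n/6\rfloor+1\ge n/5$,
$$
\sum_j\beta_j\ge\frac12\sum_{i\le m}(\nu_i-\lambda)\ge\frac n{10}(\bar\kappa-1)\lambda .
$$
At the chosen roots, $\cos\varphi_j\ge\frac12$ and $w_j\ge(1-\rho^2)/(4(n+1))$. Since $n\ge3$, the left side of (3) is at least $(1-\rho^2)(\bar\kappa-1)\lambda/107$.

It therefore exceeds $\lambda\rho$ when $1-\rho^2=107/(\bar\kappa-1)$. By (8), it tends to zero as $\rho\to1$. The intermediate value theorem gives a solution between these values. ∎

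**Proof of Theorem 4.** Put $c_\infty=(\pi-2)/(4\pi)$.

*Slow examples.* Take $\beta_j=(\bar\kappa-1)\lambda$ for $|j|\le n/4$, and zero otherwise. By (8), as $n\to\infty$ and $\rho\to1$,
$$
\frac1{1-\rho^2}\sum_{|j|\le n/4}w_j\cos\varphi_j\longrightarrow\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\frac{\cos\varphi}{2+2\cos\varphi}\,d\varphi=c_\infty .
$$
The intermediate value argument above gives $\limsup\bar\kappa(1-r(N,\bar\kappa))\le1/c_\infty$.

*A scalar inequality.* Fix $2\le p\le n$. For $v\in\mathbb R^{p+1}$, let $m_i=(v_i+v_{i+1})/2$ and $\delta_i=v_i-v_{i+1}$, for $0\le i<p$. Then
$$
\sum_iv_iv_{i+1}=\|m\|^2-\tfrac14\|\delta\|^2 .
$$
Expand $v$ in the basis $(\cos i\theta_j)_i$, where $\theta_j=\pi j/p$ and $0\le j\le p$. The corresponding midpoint and difference vectors are
$$
\cos(\theta_j/2)\,\cos\big((i+\tfrac12)\theta_j\big)\qquad\text{and}\qquad2\sin(\theta_j/2)\,\sin\big((i+\tfrac12)\theta_j\big).
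$$
Each family is orthogonal. For $j\ge1$, the ratio of their squared norms is $\frac14\cot^2(\theta_j/2)$. Discarding the nonnegative modes yields a matrix $\Gamma\succeq0$ such that
$$
\sum_iv_iv_{i+1}\ge-\delta^T\Gamma\delta,\qquad
c_p:=\frac{\operatorname{tr}\Gamma}p=\frac1{4p}\sum_{j=1}^p\big(1-\cot^2(\theta_j/2)\big)_+ . \tag{9}
$$
This is a Riemann sum, and $c_p\to c_\infty$.

*A bound for every run.* Apply (9) to each coordinate of $B^{1/2}u_k,\dots,B^{1/2}u_{k+p}$, and use $B\preceq(\bar\kappa-1)\lambda_dI$. Proposition 2 and (5) give, as $k\to\infty$,
$$
\sum_{l<p}\Big[e_{k+l+1}-(\bar\kappa-1)\Gamma_{ll}(e_{k+l}-e_{k+l+1})\Big]\le o(e_{k-N}). \tag{10}
$$
Suppose $r>0$, and define
$$
\chi(x)=\sum_{l<p}x^l\big[x-(\bar\kappa-1)\Gamma_{ll}(1-x)\big].
$$
The claim is that $\chi(r)\le0$.

Assume otherwise, and let $T_j(x)=\sum_{k\ge j}e_kx^{-k}$, which is finite for $x>r$. Multiply (10) by $x^{-k}$ and sum over $k\ge j$. Since $e_k$ is nonincreasing, the boundary terms are $O(e_{j-N}x^{-j})$. Thus, for all large $j$ and all $x$ slightly above $r$,
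$$
T_j(x)\le Ce_{j-N}x^{-(j-N)},
$$
with $C$ independent of $j$ and $x$.

Letting $x\downarrow r$ shows that $T_j(r)$ is finite and at most $C\,(T_{j-N}(r)-T_j(r))$. Hence $T_j(r)$ decays geometrically. So does $e_jr^{-j}$, which contradicts the definition of $r$.

Finally, $\chi(r)\le0$ implies
$$
(\bar\kappa-1)c_p(1-r)\ge r^p\ge1-p(1-r).
$$
Therefore $1-r\ge1/((\bar\kappa-1)c_p+p)$, and this also holds when $r=0$. Letting $N,\bar\kappa\to\infty$ and then $p\to\infty$ gives $\liminf\bar\kappa(1-r(N,\bar\kappa))\ge1/c_\infty$. ∎
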